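\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}

\begin{document}
\title{How lonely are random runners?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa(D)$ be the largest distance that runners with speeds in $D$ can simultaneously keep from their common starting point. For a random $k$-element set $D\subseteq\{1,\dots,n\}$ we determine the limit distribution of $\kappa(D)$ whenever $k\to\infty$ and $k=o(n)$. There is a phase transition near $k=n^{3/5}$, where times close to certain rationals overtake generic times. We also give estimates of the right order for all other values of $k$. As a consequence we find the sharp threshold for $3$-colourability of random integer distance graphs.
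\end{abstract}
\maketitle

\section{Introduction}

Several runners leave one point of a circular track of length one, each at a constant speed. How far from that point can they all be at the same moment? Write $\TT=\mathbb R/\ZZ$, and let $\|x\|$ be the distance from $x$ to the nearest integer. For a finite set $D$ of positive integer speeds the answer is
\[
\kappa(D)=\max_{t\in\TT}\min_{d\in D}\|td\|.
\]
The Lonely Runner Conjecture of Wills \cite{Wills} and Cusick \cite{Cusick} concerns the worst case.

\begin{conjecture}
Every set $D$ of $k$ positive integers has $\kappa(D)\geqslant 1/(k+1)$.
\end{conjecture}

Computer-assisted proofs have been announced for $k\leqslant14$ (see \cite{Allikvere} and its references). The best general bound, $\frac1{2k}+k^{-5/3+o(1)}$, is due to Bedert \cite{Bedert}. See \cite{PS} for a survey.

We study the typical case. From now on $D$ is a uniformly random $k$-element subset of $[n]=\{1,\dots,n\}$, and $n\to\infty$. Czerwi\'nski \cite{Cz} proved that $\kappa(D)\geqslant\frac12-\varepsilon$ with high probability when $k$ and $\varepsilon>0$ are fixed. Kravitz \cite{Kravitz} extended this to other ground sets, and Beck and Everett \cite{BE} to shifted starting points. The closest result for growing $k$ is due to Alon \cite{Alon}. Working in $\ZZ_p$, he reached the distance $1/3$ for $k\leqslant(1-\varepsilon)\log_3p$. Tung \cite{Tung} recently obtained related lower bounds, with non-sharp constants, in more general abelian groups and for polynomially large $k$. Our main result gives the distribution of $\kappa(D)$.

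\begin{theorem}\label{main}
Let $k\to\infty$ and $k=o(n)$. Then, uniformly for $0<\delta<\frac12$,
\[
\PP(\kappa(D)<\delta)=e^{-\mu_1-\mu_2}+o(1),
\]
where
\[
\mu_1=\frac{nk}4(1-2\delta)^{k-1},\qquad
\mu_2=\frac{32}{3\pi^2k\delta^3}\Big(1-\frac kn\Big)^{3\delta n/2}.
\]
\end{theorem}

The term $\mu_1$ comes from generic times, and $\mu_2$ from two families of times at or near rationals. The two terms exchange roles at $k\asymp n^{3/5}(\log n)^{12/5}$. Solving for $\delta$ gives the following.

\begin{corollary}
Let $k\to\infty$ and $k=o(n)$.
\begin{enumerate}
\item For fixed $\varepsilon\in(0,\frac12)$, the probability that $\kappa(D)\geqslant\frac12-\varepsilon$ tends to $1$ or to $0$ according as $k-\log(n\log n)/\log\frac1{2\varepsilon}$ tends to $-\infty$ or to $+\infty$.
\item If $k/\log n\to\infty$, then with high probability
\[
\kappa(D)=\frac{1+o(1)}k\max\Big\{\frac12\log(nk),\ \frac43\log k\Big\}.
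\]
\item If $k\leqslant n^{3/5}$, then $(k-1)\log\frac1{1-2\kappa(D)}-\log\frac{nk}4$ converges in distribution to the Gumbel law $\exp(-e^{-x})$. If $k\geqslant n^{3/5}\log^3n$, the same holds for $\frac32n\kappa(D)\log\frac n{n-k}-\log\frac{9k^2}{2\pi^2\log^3k}$.
\end{enumerate}
\end{corollary}

Two further theorems cover the remaining values of $k$. The first gives the exact rate in Czerwi\'nski's theorem.

\begin{theorem}\label{fixed}
Fix $k\geqslant2$. Then $\PP(\kappa(D)=\frac12)\to1/(2^k-1)$. Moreover, the variable $Z=n^{1/(k-1)}(\frac12-\kappa(D))$ satisfies, for every $x>0$,
\[
\limsup\PP(Z>x)\leqslant C_kx^{1-k},\qquad \limsup\PP(0<Z<x)\leqslant C_kx^{k-1}.
\]
\end{theorem}

\begin{theorem}\label{dense}
Fix $c>0$ and let $k\geqslant cn$. If $n-k=n^{1-o(1)}$, then with high probability
\[
\kappa(D)=\Big(\frac43+o(1)\Big)\frac{\log n}{n\log\frac n{n-k}}.
\]
If $n-k\leqslant n^{1-c}$, then with high probability $1/(n+1)\leqslant\kappa(D)\leqslant C_c/n$.
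\end{theorem}

We do not obtain limit laws in these two extreme ranges. For $n-k\leqslant n^{1-c}$ we find only the order of magnitude.

Theorem \ref{main} is proved in Section 2. For $k=n^{o(1)}$ we combine Fourier expansions over linear relations, as in \cite{Cz}, with the method of moments, in the spirit of Rogers' Poisson law for random lattices \cite{Rogers}. For larger $k$ we use the geometry of numbers and the Chen--Stein method. Section 3 proves Theorems \ref{fixed} and \ref{dense}, and Section 4 treats distance graphs.

\section{Proof of the main result}

Both $\PP(\kappa(D)<\delta)$ and $e^{-\mu_1-\mu_2}$ increase with $\delta$, and $\mu_1+\mu_2$ falls continuously from $\infty$ to $o(1)$. So we may assume that $\delta=\delta(n)$ is irrational and that $\mu_1+\mu_2\to\mu\in(0,\infty)$. Passing to a subsequence, we may also assume that $k=n^{o(1)}$, or that $k\geqslant n^\eta$ for a fixed $\eta>0$.

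Put
\[
B(t)=\{d\in[n]:\|dt\|<\delta\},
\]
and call $t$ \emph{lonely} if $D\cap B(t)=\emptyset$. Some half-open arc of length $\delta$ contains at least $\delta(n+1)$ of the points $0,t,\dots,nt$. Taking differences, we get
\begin{equation}\label{pigeon}
|B(t)|\geqslant\delta n-1\qquad\text{for all }t\text{ and }\delta.
\end{equation}

A \emph{candidate} is a time $t\in(0,1)$ with $dt\equiv\delta\pmod 1$ for some $d\in[n]$. As $\delta$ is irrational, $d$ is unique. We call it the \emph{owner} of $t$. A \emph{survivor} is a lonely candidate whose owner is in $D$. The survivors are exactly the left endpoints of the components of the set of lonely times. That set is symmetric, so $\kappa(D)\geqslant\delta$ if and only if there is a survivor in $(0,\frac12)$. A survivor is preceded by a non-lonely interval of length $2\delta/n$, so distinct survivors are at least $2\delta/n$ apart.

For a vector $h$ we write $|h|$ for its maximum norm.

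\subsection{Few runners}

Let $k=n^{o(1)}$, $\rho=1-2\delta$ and $I=[\delta,1-\delta]$. If $\delta\geqslant\frac14$, then clearly $\mu_2\to0$. Otherwise $e^{-4\delta k}\leqslant\rho^{k}\ll1/n$, so $\mu_2\ll k^2n^{-3/8}\to0$. Hence $\mu_1\to\mu$, $\delta k\to\infty$ and $\rho=n^{-o(1)}$.

We use a form of the method of moments that needs only generic tuples.

\begin{lemma}\label{moments}
Let $S$ be a random subset of a finite set, both depending on $n$. Let some subsets of the finite set be called regular. Assume that $\emptyset$ is regular and that subsets of regular sets are regular. Suppose that for each fixed $r\geqslant0$:
\begin{description}
\item[(P1)] the number $X_r$ of regular $r$-subsets of $S$ satisfies $\EE X_r\to\mu^r/r!$;
\item[(P2)] uniformly over regular $r$-sets $T$, the conditional probability, given $T\subseteq S$, that $T\cup\{s\}$ is irregular for some $s\in S$ tends to $0$.
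\end{description}
Then $\PP(S=\emptyset)\to e^{-\mu}$.
\end{lemma}

\begin{proof}
Fix $R$. Let $Y$ count the regular $T\subseteq S$ with $|T|\leqslant2R$ for which some $T\cup\{s\}$, $s\in S$, is irregular. Then $\EE Y\to0$. We claim that
\[
\Big|1_{S=\emptyset}-\sum_{r<R}(-1)^rX_r\Big|\leqslant X_R+4^RY.
\]
If all subsets of $S$ of size at most $R$ are regular, this is Bonferroni's inequality. Otherwise take an irregular $U\subseteq S$ with $|U|\leqslant R$. Add its elements one at a time to a regular $T\subseteq S$ with $|T|<R$. This shows that $T$ lies in a set counted by $Y$, so $\sum_{r<R}X_r\leqslant4^RY$. Now take expectations, let $n\to\infty$, and then let $R\to\infty$.
\end{proof}

Let $S$ be the set of survivors in $(0,\frac12)$. Choose $H=n^{o(1)}$ growing faster than every power of $k/\rho$. Call a set $T=\{t_1,\dots,t_r\}$ of candidates in $(0,\frac12)$ \emph{regular} if
\[
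\|h_1t_1+\dots+h_rt_r\|>H/n\qquad\text{for all }h\in\ZZ^r,\ 0<|h|\leqslant H.
\]
In this subsection implied constants may depend on $r$.

We need a consequence of the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. Suppose that $x\in\TT^r$ and $\|h\cdot x\|\geqslant H/N$ whenever $0<|h|\leqslant H$. Then, among any $N$ consecutive multiples of $x$, the proportion lying in a given box equals the volume of the box up to $O(H^{-1/2})$. In particular, for regular $T$ the set $A=\{d\in[n]:dt_i\in I\text{ for all }i\}$ has size
\begin{equation}\label{sizeA}
|A|=n\rho^r(1+o(1/k)).
\end{equation}

\begin{proof}[Proof of (P1)]
Let a regular $T$ have $m$ distinct owners. If they all lie in $A$, then
\[
\PP(T\subseteq S)=\binom{|A|-m}{k-m}\Big/\binom nk\sim(k/n)^m\rho^{r(k-m)}.
\]
Otherwise the probability is $0$.

Given owners $d_1,\dots,d_m$, let $N_i$ count the candidates $t=(l+\delta)/d_i<\frac12$ with $d_jt\in I$ for all $j\ne i$. Apply the equidistribution statement to $x=(d_j/d_i)_{j\ne i}$. For $d_i\geqslant\sqrt n$ and a given $h$, its hypothesis fails for a proportion $O(H^2/d_i)$ of the choices of the other $d_j$. Thus $N_i\sim\frac12d_i\rho^{m-1}$ for all $i$, except for a proportion $O(n^{-1/3})$ of the tuples of owners. Always $N_i\leqslant n$.

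So the number of ordered $r$-tuples of candidates with $m$ distinct owners, all in $A$, is $O(n^{m+r}\rho^{r(m-1)})$. For $m=r$ it is asymptotic to $(n^2\rho^{r-1}/4)^r$. An arc of length $\ell\geqslant1/n$ contains at most $2n^2\ell$ candidates, so only $n^{2r-1+o(1)}$ tuples are irregular. Hence the case $m=r$ contributes $(1+o(1))\mu_1^r$ to $r!\,\EE X_r$, and each $m<r$ contributes $O(k^{m-r})$.
\end{proof}

For (P2), fix a regular $T$. Let $I_1$ be the arc of length $\rho(1+2/k)$ centred at $\frac12$. Let $f(s)$ be the proportion of $d\in A$ with $ds\in I_1$.

\begin{lemma}\label{extend}
There are constants $c,C>0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] If $\|s\pm t_i\|\geqslant\delta/n$ for all $i$ and both signs, then $f(s)\leqslant1-c\delta$.
\item[(b)] If $\rho\leqslant\frac14$ and $x\geqslant C\rho$, then $\{s:f(s)>x\}$ has measure $O(x^{-r-3}\rho/n)$.
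\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\lfloor H^{1/3}\rfloor$ and $\mathbf t=(t_1,\dots,t_r)$. A \emph{relation} is a nonzero $(a,b)\in\ZZ^r\times\ZZ$ with $|(a,b)|\leqslant K$ and $\|a\cdot\mathbf t+bs\|\leqslant K/n$. Regularity forces $b\ne0$. Eliminating $s$ from two relations and using regularity again, we see that all relations are multiples $jv$ of one primitive vector $v$.

Suppose that $jv$ and $j'v$ are relations. Let $m$ and $m'$ be the integers nearest to $jv\cdot(\mathbf t,s)$ and $j'v\cdot(\mathbf t,s)$. Then $|j'm-jm'|\leqslant2K^2/n<1$, so $m/j=m'/j'$. If $j_0$ is the reduced denominator of this fraction, then $j_0v$ is a relation. Thus, if relations exist, they are all integer multiples of a single relation $(a,b)$. Write $a\cdot\mathbf t+bs\equiv\theta\pmod1$ with $|\theta|\leqslant K/n$.

Let $\Phi(x)=\frac1n\sum_{d\leqslant n}e^{2\pi idx}$, so that $|\Phi(x)|\leqslant\min\{1,1/(2n\|x\|)\}$. Let $F$ be a trigonometric polynomial of degree at most $K$ with $|\hat F(j)|\ll1/(1+|j|)$. Then
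\begin{equation}\label{expand}
\frac1n\sum_{d\leqslant n}F(ds)\prod_iF(dt_i)=\sum_{j}\hat F(jb)\prod_i\hat F(ja_i)\,\Phi(j\theta)+O(K^{-1/2}),
\end{equation}
because every omitted frequency has $|\Phi|\leqslant1/K$. If there is no relation, only $j=0$ is kept.

(b) Take $F$ to be a constant multiple of $\rho$ times the Fej\'er kernel of order $\lfloor1/(2\rho)\rfloor$ centred at $\frac12$, so that $F\geqslant1$ on $I_1$. Its coefficients are $O(\rho)$ and vanish for $|j|>1/\rho$. If there is no relation, then $f(s)\ll\rho$. Otherwise put $h=|(a,b)|$. By \eqref{sizeA} and \eqref{expand},
\[
f(s)\ll\rho+\rho\sum_{1\leqslant j\leqslant1/(\rho h)}\min\{1,(nj|\theta|)^{-1/2}\}
\ll\rho+\min\Big\{\frac1h,\Big(\frac{\rho}{n|\theta|}\Big)^{1/2}\Big\}.
\]
So $f(s)>x\geqslant C\rho$ forces $h\ll1/x$ and $|\theta|\ll\rho/(nx^2)$. This gives (b).

(a) Let $\lambda=\rho(1+4/k)$, so that $1-\lambda\sim2\delta$. Let $F$ be the $K$th Fej\'er mean of the indicator of the arc of length $\lambda$ centred at $\frac12$. Then $0\leqslant F\leqslant1$, and $F\geqslant1-o(1/k)$ on $I_1$. Also $\hat F(0)=\lambda$, and for $j\neq0$,
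\[
|\hat F(j)|\leqslant\psi(j):=\frac{|\sin\pi j\lambda|}{\pi|j|}\leqslant\lambda.
\]
Since $1/k=o(\delta)$, it suffices to bound the sum on the right of \eqref{expand} by $\lambda^r(1-c(1-\lambda))$. This is immediate if there is no relation.

If $a=0$, the sum equals $\lambda^r\big(\frac1n\sum_dF(ds)+O(K^{-1/2})\big)$. We have $F(x)=o(1)$ for $\|x\|<\delta/2$, so the bound follows from \eqref{pigeon} with $\delta/2$ in place of $\delta$.

Now let $|a_1|=|a|\geqslant1$. The term $j=0$ is $\lambda^{r+1}$. The other terms total at most $\lambda^{r-1}\Sigma$, where
\[
\Sigma=\sum_{0<|j|\leqslant K}\psi(jb)\psi(ja_1)w_j,\qquad
w_j=|\Phi(j\theta)|\prod_{i\geqslant2}\frac{|\hat F(ja_i)|}\lambda\leqslant1.
\]
We need $\Sigma\leqslant(1-c)\lambda(1-\lambda)$. By Parseval's identity and the subadditivity of $\|x\|(1-\|x\|)$, for each integer $m\neq0$,
\[
\sum_{j\ne0}\psi(jm)^2=\frac{\|m\lambda\|(1-\|m\lambda\|)}{m^2}\leqslant\frac{\lambda(1-\lambda)}{|m|}.
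\]
So the Cauchy--Schwarz inequality settles the case $|a_1b|\geqslant2$.

Suppose that $|a_1|=|b|=1$, and put $\sigma=\min\{\lambda,1-\lambda\}$. We claim that $w_j\leqslant\frac12$ for $2/\sigma\leqslant|j|\leqslant K$. If $a_i\ne0$ for some $i\geqslant2$, this follows from $\psi(j)/\lambda\leqslant1/(\pi|j|\sigma)$. If not, then $|\theta|\geqslant\delta/n$ by hypothesis, and $|\Phi(j\theta)|\leqslant1/(2|j|\delta)\leqslant\frac12$. Finally, at least $1/(4\sigma)$ integers $j\in[2/\sigma,5/\sigma]$ have $\|j\lambda\|\geqslant\frac14$. Hence $\sum_{|j|\geqslant2/\sigma}\psi(j)^2\gg\sigma\geqslant\lambda(1-\lambda)$, and the bound on $\Sigma$ follows.
\end{proof}

\begin{proof}[Proof of (P2)]
Condition on $T\subseteq S$. Then $D$ consists of the owners of $T$ and a uniformly random set of at least $k-r$ further elements of $A$.

Suppose that $s_0\in S$ and $T\cup\{s_0\}$ is irregular. Then $s_0$ lies in a union, determined by $T$, of $n^{o(1)}$ arcs of length $n^{-1+o(1)}$. Also $\|s_0-t_i\|\geqslant2\delta/n$, and $\|s_0+t_i\|\geqslant\min\{t_i,\frac12-t_i\}\geqslant H/(2n)$. Every $s$ within $\rho/(nk)$ of $s_0$ has $sD\subseteq I_1$. By Markov's inequality, the probability that such an $s_0$ exists is
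\[
\ll\frac{nk}\rho\int_Uf(s)^{k-r}\,ds,
\]
where $U$ is a set of measure $n^{-1+o(1)}$ on which Lemma \ref{extend}(a) applies.

If $\rho$ is bounded away from $0$, then $\delta k\gg\log n$, and the bound is $n^{o(1)}e^{-c\delta(k-r)}\to0$.

If $\rho\to0$, then $k=o(\log n)$. The part of $U$ where $f\leqslant C\rho$ contributes $n^{o(1)}(C\rho)^{k-r}=n^{-1+o(1)}$. On the rest, $\int f^{r+4}\ll\rho/n$ by Lemma \ref{extend}(b). So the rest contributes $O(k(1-c/3)^{k-2r-4})=o(1)$.
\end{proof}

This proves Theorem \ref{main} for $k=n^{o(1)}$.

\subsection{Times near rationals}

Put $V=\delta n$. In this subsection we assume only that $V\to\infty$ and $\delta\to0$. Define the \emph{height} of $t$ by
\[
y=y(t)=\min_{q\geqslant1}\max\{\delta q,\ n\|qt\|\}.
\]
Dirichlet's theorem gives $y\leqslant\sqrt V$. For a minimising $q$, write $t=(a+\theta)/q$ with $|\theta|=\|qt\|$, and put $z=\min\{\delta q,n|\theta|\}$. Here $\gcd(a,q)=1$.

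Any reduced fraction $a/q$ with $\max\{\delta q,n|qt-a|\}\leqslant2$ is the minimiser. Indeed, two such fractions would satisfy $|aq'-a'q|\leqslant8/V<1$.

For integers $d,m$ we have $dt-m=(j+d\theta)/q$, where $j=da-mq$. Therefore
\begin{equation}\label{lines}
B(t)=\{d\in[n]:\ da\equiv j\ (\mathrm{mod}\ q)\text{ and }|j+d\theta|<\delta q\text{ for some }j\in\ZZ\}.
\end{equation}
Call $t$ \emph{critical} if $1.9\leqslant y\leqslant2$ and $z\leqslant\frac15$.

\begin{lemma}\label{count}
We have $|B(t)|=2V+O(V/y+y)$. Moreover:
\begin{enumerate}
\item[(a)] if $y\leqslant\frac54$, then $B(t)$ contains $mq$ for all $1\leqslant m<\frac45V$;
\item[(b)] if $y>\frac54$, then $|B(t)|\geqslant(\frac34-o(1))2V$;
\item[(c)] if $y>\frac54$ and $t$ is not critical, then $|B(t)|\geqslant(\frac79-o(1))2V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the case $j=0$ of \eqref{lines}. For the rest, let $u,u'$ be independent and uniform in $[-1,1]$, and let $g$ be the density of $uy+u'z$. For a given $j$, the number of $d\in[-n,n]$ satisfying the conditions in \eqref{lines} is
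\[
\frac{2n}q\PP(|j+un\theta|<\delta q)+O(1)=4Vg(j)+O(1).
\]
Only $|j|\leqslant2y$ can occur. Summing over $j$, we get
\[
|B(t)|=2VG+O(y+1),\qquad G=\frac{\EE N(uz)}{2y},\qquad N(x)=\#\{j\in\ZZ:|j-x|<y\}.
\]
The first claim follows from $|N-2y|\leqslant1$. It remains to bound $G$ from below.

If $y>2$, then $G\geqslant(\lceil2y\rceil-1)/(2y)\geqslant\frac45$.

If $\frac54<y\leqslant\frac32$, then $N\geqslant2$, and $N(x)\geqslant3$ for $|x|<y-1$. As $z\leqslant y$, we get $G\geqslant(3y-1)/(2y^2)\geqslant\frac79$.

If $\frac32<y\leqslant2$, then $N\geqslant3$ and $G\geqslant3/(2y)\geqslant\frac34$. This bound exceeds $\frac79$ when $y<1.9$. If $y\geqslant1.9$ and $z>\frac15$, then $N(x)=4$ for $0.1<|x|<0.9$, and so $G\geqslant3.4/4$.
\end{proof}

A critical time is \emph{horizontal} if $y=\delta q$, and \emph{vertical} if $y=n|\theta|$. By \eqref{lines}, a horizontal time satisfies
\begin{equation}\label{horiz}
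B(t)\supseteq B(a/q)=\{d\in[n]:da\equiv0,\pm1\ (\mathrm{mod}\ q)\}.
\end{equation}

For a vertical time with $\theta>0$, put $w=1/\theta\in[n/2,n/1.9]$ and $w_q=n/(2-\delta q)$. Only $j=0,-1,-2$ occur in \eqref{lines}, and $B(t)$ consists of:
\begin{itemize}
\item the multiples $mq$ with $1\leqslant m<\delta w$;
\item the $d$ with $da\equiv-1$ and $|d-w|<\delta qw$;
\item the $d$ with $da\equiv-2$ and $(2-\delta q)w<d\leqslant n$, of which there are none if $w\geqslant w_q$.
\end{itemize}
Thus
\begin{equation}\label{vert}
|B(t)|=3\delta w+\frac{2-\delta q}q\max\{w_q-w,0\}+O(1).
\end{equation}
Such a time is a candidate with owner $d$ when $j+d\theta=\delta q$ and $da\equiv j$. So either $j=0$ and $w\in\delta^{-1}\ZZ$, or $j=-1$ and $w=d/(1+\delta q)$.

Put $L=\log^3n$. Call $t$ \emph{minor} if $y(t)>L$, and \emph{major} otherwise. For minor $t$, Lemma \ref{count} gives $|B(t)|=2V+O(V/L)$.

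A major candidate is determined by $q\leqslant L/\delta$, a numerator $0\leqslant a\leqslant q$, an integer $|j|\leqslant2L$, and an owner $d$ with $da\equiv j\pmod q$. Hence there are $O(L^3n/\delta)$ major candidates.

\begin{lemma}\label{overlap}
Suppose that $\delta=o(1/\log^2n)$ and that $t$ is minor. Then $O(V)$ elements $d\in[n]$ have $\|dt\|\leqslant2\delta$. If $X=|B(s)\cap B(t)|>V/\log^2n$ for some $s$, then there are integers $a$ and $b\ne0$ such that
\[
X\leqslant\frac{2V}M+O\Big(\frac VL\Big),\qquad M=\max\Big\{|a|,\ |b|,\ \frac n\delta\|at+bs\|\Big\}.
\]
In particular $M\leqslant3\log^2n$.
\end{lemma}

\begin{proof}
The lattice $\Gamma=\{(d/n,(dt-m)/\delta):d,m\in\ZZ\}$ has determinant $1/V$. Its nonzero vectors have norm at least $L/V$. Let $\Gamma'$ be a sublattice of index $i$, and let $Q\subseteq[-2,2]^2$ be convex. Slicing $Q$ by lines parallel to a shortest vector of $\Gamma'$ gives the standard bound
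\begin{equation}\label{lattice}
|\Gamma'\cap Q|\leqslant V\operatorname{area}(Q)/i+O(V/L).
\end{equation}
This proves the first claim.

Consider the integer points $(d,m,m')$ with $|d|\leqslant n$, $|dt-m|<\delta$ and $|ds-m'|<\delta$. There are $2X+1$ of them, in a convex body of volume $8\delta V$. By Blichfeldt's theorem \cite{Blichfeldt}, a convex body of volume $v$ in $\mathbb R^3$ whose integer points are not coplanar contains at most $6v+3$ of them. Since $V\geqslant L^2$, we have $X>48\delta V+3$. So our points lie in a plane $am+bm'=ld$ with $\gcd(a,b,l)=1$.

If $b=0$, the corresponding points of $\Gamma$ are collinear, and $X\ll V/L$, a contradiction. So $b\ne0$, and these points lie in the sublattice $am\equiv ld\pmod b$, of index $|b|$. Put $\tau=n(at+bs-l)/\delta$. The identity
\[
a(dt-m)+b(ds-m')=d(at+bs-l)
\]
places the points in $Q=\{(u,x)\in[-1,1]^2:|ax-\tau u|\leqslant|b|\}$. This set has area at most $4|b|/\max\{|a|,|b|,|\tau|\}$. Now apply \eqref{lattice}.
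\end{proof}

\subsection{Many runners}

Let $k\geqslant n^\eta$. Put $p=k/n$, $\beta=-\log(1-p)\sim p$ and $\Lambda=2\beta V\sim2\delta k$. Since $\mu_1+\mu_2\to\mu$, we have
\begin{equation}\label{sizes}
\Lambda\asymp\log n,\qquad e^{-\Lambda}\ll\frac1{nk},\qquad e^{-3\Lambda/4}\ll k\delta^3=k^{-2+o(1)}.
\end{equation}
In particular $V\to\infty$ and $\delta=k^{-1+o(1)}$.

We may let $D$ contain each element of $[n]$ independently with probability $p$. Indeed, $\kappa$ is monotone in $D$, and the random sets with probabilities $p(1\pm k^{-1/3})$ sandwich a uniform $k$-set with high probability. This change of $k$ multiplies $\mu_1$ and $\mu_2$ by $1+o(1)$. Now $D$ misses a set $B$ with probability $e^{-\beta|B|}$.

Define a family $\mathcal F$ of events of three types.
\begin{description}
\item[Minor] A given minor candidate in $(0,\frac12)$ survives.
\item[Horizontal] A given reduced fraction $a/q\in(0,\frac12)$ with $1.9\leqslant\delta q\leqslant2$ is lonely.
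\item[Vertical] A given vertical candidate with $\theta>0$, $j=-1$, $w\geqslant w_q$ and $q>\sqrt k$ survives.
\end{description}
Each $E\in\mathcal F$ says that $D$ misses a set $B_E$ of size $O(V)$ and, unless $E$ is horizontal, contains a given owner. Each implies $\kappa(D)\geqslant\delta$.

\begin{lemma}\label{first}
We have $\sum_{E\in\mathcal F}\PP(E)=\mu_1+\mu_2+o(1)$. The probability that $\kappa(D)\geqslant\delta$ but no event of $\mathcal F$ occurs tends to $0$.
\end{lemma}

\begin{proof}
Each minor event has probability $(1+o(1))pe^{-\Lambda}$. If $k\leqslant n^{0.7}$, there are $(1+o(1))n^2/4$ of them, and their total is $(1+o(1))\mu_1$. If $k>n^{0.7}$, both their total and $\mu_1$ are at most $nk^{-5/3+o(1)}=o(1)$, by \eqref{sizes}.

Euler's function satisfies $\sum_{q\leqslant x}\varphi(q)=3x^2/\pi^2+O(x\log x)$. By \eqref{horiz} and partial summation, the horizontal events have total
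\[
(1+o(1))\sum_{1.9\leqslant\delta q\leqslant2}\frac{\varphi(q)}2\exp\Big(-\frac{3\Lambda}{2\delta q}\Big)\sim\frac{16}{\pi^2\delta^2\Lambda}e^{-3\Lambda/4}\sim\frac34\mu_2.
\]

For the vertical events, fix $q$ and $a$. The values of $w$ are spaced $q/(1+\delta q)$ apart. By \eqref{vert}, the sum of the probabilities is a geometric series, of size at most
\[
(1+o(1))\frac{1+\delta q}{3\delta q}e^{-3\beta\delta w_q},
\]
with asymptotic equality if $\delta q\leqslant0.05$. Moreover,
\begin{equation}\label{wq}
3\beta\delta w_q=\frac{3\Lambda}{2(2-\delta q)}\geqslant\frac{3\Lambda}4+\frac{3\Lambda\delta q}8,
\end{equation}
and the two sides differ by $O(\Lambda\delta^2q^2)$. The excluded range $q\leqslant\sqrt k$ would contribute $O(k^{3/2}\delta^2)=o(1)$. So the vertical total is
\[
(1+o(1))e^{-3\Lambda/4}\sum_q\frac{\varphi(q)}{3\delta q}e^{-3\Lambda\delta q/8}+o(1)
=\frac{16+o(1)}{3\pi^2\delta^2\Lambda}e^{-3\Lambda/4}+o(1)=\frac14\mu_2+o(1).
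\]
This proves the first claim. Next we show that three exceptional situations have probability $o(1)$.

(i) \emph{Some time of height at most $\frac54$ is lonely.} By Lemma \ref{count}(a) and a union bound over $q$, the probability is $O(\delta^{-1}e^{-2\Lambda/5})\leqslant k^{-1/15+o(1)}$.

(ii) \emph{Some non-critical major candidate of height above $\frac54$ survives.} By Lemma \ref{count}(c), the probability is at most $k^{2+o(1)}e^{-7\Lambda/9}\leqslant k^{-2/27+o(1)}$.

(iii) \emph{Some vertical candidate with $\theta>0$ that is not in $\mathcal F$ survives.} Those with $j=-1$, $w\geqslant w_q$ and $q\leqslant\sqrt k$ were just discarded. The others have $j=0$ or $w<w_q$. For fixed $q$ and $a$, their values of $w$ form three progressions moving away from $w_q$. Along each, the main term of \eqref{vert} grows by at least $1$ per step. So they contribute $O(e^{-3\beta\delta w_q})$. By \eqref{wq} and \eqref{sizes}, the sum over $q$ and $a$ is $O(e^{-3\Lambda/4}(\delta\Lambda)^{-2})=O(1/\Lambda)$.

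Suppose that none of (i)--(iii) occurs, and let $t\in(0,\frac12)$ be a survivor. Then $t$ is minor, horizontal or vertical. In the first two cases an event of $\mathcal F$ occurs, by \eqref{horiz}. In the third case, $t$ or $1-t$ is a lonely vertical time $(a+\theta)/q$ with $\theta>0$. Decrease $\theta$ for as long as the time stays lonely. As (i) does not occur, we stop at a survivor with $\frac54<n\theta\leqslant2$. As (ii) does not occur, this survivor is vertical. As (iii) does not occur, it gives an event of $\mathcal F$.
\end{proof}

We apply the coupling form of the Chen--Stein method \cite[Theorem 1.B]{BHJ}. Let $W$ count the events of $\mathcal F$ that occur. For each $E$, let $W_E$ be a variable on the same space such that $W_E+1$ has the law of $W$ given $E$. The theorem says that the total variation distance from $W$ to the Poisson law with the same mean is at most $\sum_E\PP(E)\,\EE|W-W_E|$.

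We obtain $W_E$ by deleting $B_E$ from $D$, inserting the owner of $E$, and counting the other events that occur. Say that $E$ and $E'$ \emph{conflict} if they are disjoint. Our change destroys an event that conflicts with $E$, and can only help any other event. Hence the distance is at most
\[
\sum_E\PP(E)^2+\sum_{E\ne E'}|\PP(E\cap E')-\PP(E)\PP(E')|.
\]
The first sum tends to $0$. So the next lemma completes the proof of Theorem \ref{main}.

\begin{lemma}
The second sum tends to $0$.
\end{lemma}

\begin{proof}
By \eqref{sizes}, the events with a given owner have total probability
\[
O(npe^{-\Lambda}+p\delta^{-1}e^{-3\Lambda/4})=O(\log^2n/n).
\]
In a conflict, the owner of one event lies in the forbidden set of the other. So conflicting pairs contribute $O(V\log^2n/n)=o(1)$. For all other pairs,
\[
\PP(E\cap E')=\PP(E)\PP(E')e^{\beta|B_E\cap B_{E'}|},
\]
with an extra factor $1/p$ if the owners coincide.

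Call a non-conflicting pair \emph{close} if $|B_E\cap B_{E'}|>V/\log^2n+9$. For pairs that are not close the exponential factor is $1+o(1)$. These pairs contribute $o(1)+O(\log^2n/(np))=o(1)$. It remains to show, uniformly in $E$, that $\sum\PP(E'\mid E)\to0$, the sum being over the $E'$ close to $E$.

\emph{Pairs involving a minor event.} Let $E$ be minor, with time $t$, and let $E'$ be close to it, with time $s$. Take $a,b,M$ from Lemma \ref{overlap}. We have $a\ne0$, since otherwise $y(s)\leqslant\delta M=o(1)$. If $s$ were critical with denominator $q$, then $\|qat\|\leqslant4M/n$ and $\delta q|a|\leqslant2M$. This would give $y(t)\leqslant4M<L$. So $s$ is minor too.

If $M<2$, then $\|s+t\|<2\delta/n$ or $\|s-t\|<2\delta/n$. The first is impossible for minor times in $(0,\frac12)$, and the second is a conflict. Hence $M\geqslant2$, and $|B(s)\setminus B(t)|\geqslant V/2$.

The possible times $s$ lie in $n^{o(1)}$ arcs of length $\delta/n$. Within an arc the owners of candidates are distinct. By the first claim of Lemma \ref{overlap}, applied to any minor time in the arc, there are $O(V)$ of them. The sum is therefore at most $n^{o(1)}(pV+1)e^{-\beta V/2}=o(1)$.

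\emph{Pairs of horizontal or vertical events.} Let the denominators be $q$ and $q'$, and put $g=\gcd(q,q')$. The set $B_E$ is a union of at most three progressions of difference $q$, each with at most $2V$ terms. It splits into two parts.
\begin{itemize}
\item The \emph{central part} is $\{q,2q,\dots,Jq\}$, with $V/2-1\leqslant J\leqslant V/1.9$.
\item The \emph{outer part} has at least $V-O(1)$ elements, all coprime to $q$, and has diameter $O(Vq)$.
\end{itemize}
The same holds for $B_{E'}$. Two such progressions share at most $2Vg/\max\{q,q'\}+1$ terms. So closeness forces $\max\{q,q'\}\leqslant18g\log^2n$, which leaves $n^{o(1)}$ choices of $q'$. It also forces $g>1$, as $q>\sqrt k$. So the central part of either set misses the outer part of the other.

Suppose first that the outer parts are disjoint. Then $|B_{E'}\setminus B_E|\geqslant V-O(1)$. For each $q'$ there are at most $k$ horizontal events, and at most one vertical event per owner. These $E'$ contribute at most
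\[
n^{o(1)}(k+pn+1)e^{-\Lambda/2}\leqslant k^{-1/3+o(1)}.
\]

Suppose now that the outer parts meet. If $q=q'$, there are two cases. Two horizontal events would coincide. Two vertical events would have the same numerator and overlapping windows, so the smaller owner would lie in the other window, which is a conflict. Thus $q\ne q'$. Then the central parts share at most $V/3.8$ elements, and $|B_{E'}\setminus B_E|\geqslant V/5$.

The set $B_E$ meets $O(\log^2n)$ classes modulo $q'$. So there are $O(\log^2n)$ choices for the numerator of $E'$. If $E'$ is vertical, its owner then lies in a fixed class modulo $q'$, within $O(Vq')$ of the outer part of $B_E$. This leaves $O(V\log^2n)$ owners. These $E'$ contribute at most $n^{o(1)}(pV+1)e^{-\beta V/5}=o(1)$.
\end{proof}

\section{Extreme numbers of runners}

\begin{proof}[Proof of Theorem \ref{fixed}]
We may take the speeds $d_1,\dots,d_k$ to be independent. Implied constants depend on $k$. We have $\kappa(D)=\frac12$ exactly when all speeds contain the same power of $2$. The probability of this tends to $\sum_{v\geqslant1}2^{-kv}=1/(2^k-1)$.

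Suppose that $h\cdot d\ne0$ whenever $h\in\ZZ^k$ and $0<|h|\leqslant R$. We show that $\frac12-\kappa(D)\ll1/R$. This sharpens \cite[Theorem 2]{Cz}, and was obtained from the flatness theorem in \cite{BE}. Let $P\geqslant0$ be a Jackson kernel of degree less than $R$, with $\int P=1$ and $\int P(x)\sin^2(\pi x)\,dx\ll R^{-2}$. Put $x_i=d_it-\frac12$. By the assumption on $d$, the integrals over $t$ of
\[
\prod_iP(x_i)\qquad\text{and}\qquad\prod_iP(x_i)\cdot\sum_i\sin^2(\pi x_i)
\]
equal the corresponding integrals over $\TT^k$. These are $1$ and $O(R^{-2})$. So for some $t$ all $\|x_i\|$ are $O(1/R)$.

Now let $h$ be primitive with $|h|=|h_1|=M\leqslant n$. The equation $h\cdot d=0$ determines $d_1$, and confines $(d_2,\dots,d_k)$ to a lattice of index $M$ containing $M\ZZ^{k-1}$. So it has probability $O(1/(nM))$. Summing over $h$, we see that the assumption fails with probability $O(R^{k-1}/n)$. This gives the bound on $\PP(Z>x)$.

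For the other bound, suppose that $\frac12-\varepsilon\leqslant\kappa(D)<\frac12$ with $\varepsilon$ small. Let $t$ attain $\kappa(D)$, and let $d_1$ be the largest speed. Some $u=m/d_1$ satisfies $|2t-u|\leqslant2\varepsilon/d_1$, and then $\|d_iu\|\leqslant4\varepsilon$ for all $i$. Let $q$ be the reduced denominator of $u$. If $q<1/(4\varepsilon)$, then every $d_iu$ is an integer, and the time $u/2$ gives $\kappa(D)=\frac12$. Hence $1/(4\varepsilon)\leqslant q\leqslant n$. For such $u$, each other speed satisfies $\|d_iu\|\leqslant4\varepsilon$ with probability $O(\varepsilon)$. A union bound over $m$ gives $O(n\varepsilon^{k-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $n-k=n^{1-o(1)}$. As before, we may include elements independently with probability $p=k/n$. Now $1\ll\beta=o(\log n)$, so $V\to\infty$ in both cases below. Fix a small $\varepsilon>0$.

First let $\beta V\sim(\frac43+\varepsilon)\log n$, with $\delta$ irrational. There are at most $n^2$ candidates. By Lemma \ref{count}(a) and (b), a survivor exists with probability at most
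\[
O(n)e^{-(4/5-o(1))\beta V}+n^2e^{-(3/2-o(1))\beta V}=o(1).
\]

Next let $\beta V=(\frac43-\varepsilon)\log n$. By the prime number theorem we can choose $n^{1-o(1)}$ primes $q\leqslant2/\delta$ with $q\sim2/\delta$. Let $W$ count the lonely fractions $a/q\in(0,\frac12)$ with these denominators. There are $n^{2-o(1)}$ fractions, and by \eqref{horiz} each is lonely with probability $n^{-2+3\varepsilon/2+o(1)}$. Hence $\EE W\to\infty$.

Each set $B(a/q)$ meets at most $n^{1+o(1)}$ of the others. Indeed, each of its $O(V)$ elements is divisible by at most one of our primes, and lies in at most one set for every other prime. Two distinct sets share at most $(\frac12+o(1))V$ elements, so their joint probability exceeds the product by a factor at most $n^{2/3}$. Therefore
\[
\operatorname{Var}W\leqslant\EE W+n^{-1/3+o(1)}(\EE W)^2,
\]
and $W>0$ with high probability.

Finally let $n-k\leqslant n^{1-c}$. The time $1/(n+1)$ gives the lower bound. A uniform $k$-set misses a set $B$ with probability at most $n^{-c|B|}$. So by \eqref{pigeon}, for $V\geqslant1+3/c$ a survivor exists with probability at most $n^2\cdot n^{-3}$.
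\end{proof}

\section{Integer distance graphs}

The \emph{distance graph} of $D$ joins two integers when their distance belongs to $D$. Let $\chi(D)$ be its chromatic number. Colouring $x$ by the position of $tx$ on the circle gives the known bound $\chi(D)\leqslant\lceil1/\kappa(D)\rceil$; see \cite{RTV,Cz}. So for $\log n=o(k)$ and $k=o(n)$, with high probability
\[
\chi(D)\leqslant\frac{(1+o(1))k}{\max\{\frac12\log(nk),\ \frac43\log k\}}.
\]

For three colours the bound can be reversed. The next lemma is a form of the winding number obstruction to $3$-colourability (compare \cite{KS}), and we do not claim it as new.

\begin{lemma}
For every finite $D$, we have $\chi(D)\leqslant3$ if and only if $\kappa(D)\geqslant\frac13$.
\end{lemma}

\begin{proof}
Only one direction remains. Let $c:\ZZ\to\ZZ_3$ be a proper colouring, and write $d=(d_1,\dots,d_k)$. Define $g_i(x)\in\{1,2\}$ by $g_i(x)\equiv c(x+d_i)-c(x)\pmod3$. The numbers $g_i(x)+g_j(x+d_i)$ and $g_j(x)+g_i(x+d_j)$ lie in $\{2,3,4\}$ and are congruent modulo $3$, so they are equal. Hence there is $F:\ZZ^k\to\ZZ$ with $F(v+e_i)-F(v)=g_i(v\cdot d)$ for all $v$ and $i$.

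Average $F(v+w)-F(v)$ over $v$, using an invariant mean on $\ZZ^k$. The result is additive in $w$, so it equals $\xi\cdot w$ for some $\xi\in[1,2]^k$. If $w\cdot d=0$, then $F(v+w)-F(v)$ does not depend on $v$ and is divisible by $3$. So $w\cdot d\mapsto\xi\cdot w/3 \bmod 1$ is a well-defined homomorphism from a subgroup of $\ZZ$ to $\TT$. It has the form $x\mapsto tx$, and $td_i\equiv\xi_i/3\in[\frac13,\frac23]$ for every $i$.
\end{proof}

We now apply Theorem \ref{main} with $\delta=\frac13$, using monotonicity in $k$ outside its range.

\begin{corollary}
For every $k=k(n)$ with $1\leqslant k\leqslant n$,
\[
\PP(\chi(D)\leqslant3)=1-\exp\Big(-\frac{nk}{4\cdot3^{k-1}}\Big)+o(1).
\]
\end{corollary}

Thus random distance graphs cease to be $3$-colourable at $k=\log_3(n\log n)+O(1)$. In particular, for these graphs the base $3$ in Alon's bound is best possible.

\end{document}
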